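\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gt}{\theta}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\sect}[1]{\par\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak\medskip}
\newenvironment{stm}[1]{\par\bigskip{\bf #1}\ \itshape}{\par\medskip}

\begin{document}
\title[The base locus of the Verschiebung]{On the base locus of the Verschiebung in genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a curve $X$ of genus $2$ in odd characteristic $p$, Frobenius pull-back of rank-$2$
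bundles with trivial determinant defines a rational map $V:\PP^3\dashrightarrow\PP^3$.
We give a short proof of the following results, which Lange and Pauly obtained for
ordinary $X$.
\begin{enumerate}
\item The base scheme of $V$ is a local complete intersection of dimension $0$ and length
$\frac23p(p^2-1)$.
\item The map $V$ has degree $\frac13p(p^2+2)$.
\end{enumerate}
The base scheme turns out to consist of $16$ copies of a complete intersection of degrees
$p-1$, $p$, $p+1$ in three variables of weights $2$, $3$, $4$, so its length is given by
B\'ezout's theorem. Ordinarity is not needed.
\end{abstract}
\maketitle

\sect{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>2$ and $X$ is a smooth
connected projective curve of genus $2$ over $k$, with relative Frobenius $F:X\ra X_1$.
Semistable rank-$2$ bundles with trivial determinant on $X$ and on $X_1$ have moduli spaces
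$\cM_X$ and $\cM_{X_1}$, both isomorphic to $\PP^3$. The Verschiebung
$$V:\cM_{X_1}\dashrightarrow\cM_X,\qquad [E]\mapsto[F^*E],$$
is defined by four forms of degree $p$ without common factor (\cite{LaP} Proposition A.2).
Their scheme of common zeros is the base locus $\cB$. Our purpose is to give an elementary
proof of the main theorem of H.~Lange and C.~Pauly (\cite{LP} Theorem 2, stated there for
ordinary curves) and of its corollary.

\begin{stm}{Theorem}
For every curve $X$ of genus $2$ and every $p>2$, the scheme $\cB$ is a local complete
intersection of dimension $0$, and its length is
$$l(\cB)=16\cdot\frac{(p-1)\,p\,(p+1)}{2\cdot3\cdot4}=\frac23\,p(p^2-1).$$
\end{stm}

\begin{stm}{Corollary}
The map $V$ is dominant of degree $\frac13p(p^2+2)$.
\end{stm}

The proof accounts for each factor in the first formula. The Frobenius pull-back of a point
of $\cB$ is a dormant oper, that is, locally an equation $y''=qy$ with vanishing
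$p$-curvature. It is attached to one of the $16$ theta characteristics. Expand
$q=a_0+a_1x+a_2x^2+\cdots$ at a point $P$ which is not a Weierstrass point. Then
$a_0,a_1,a_2$ are coordinates on the space of opers, and their natural weights are $2,3,4$.
The key observation is that an oper is dormant as soon as one entry of its $p$-curvature
vanishes to order $3$ at $P$. Indeed, a differential equation raises the order of vanishing
to $p$, and the hyperelliptic involution supplies $p$ further zeros, whereas the entry is a
section of a line bundle of degree $2p-2$. This leaves three equations, of weighted degrees
$p-1,p,p+1$ (section 3), which have no solution at infinity (section 4). An application of
Serre duality shows that they give the correct scheme structure on $\cB$ (section 5).

\bigskip

Several proofs of the count are known. Lange and Pauly compare $\cB$ with a Quot-scheme and
then with a determinantal scheme, whose class they compute on a Hecke correspondence by the
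Porteous and Grothendieck--Riemann--Roch formulas. Earlier, S.~Mochizuki had shown that
dormant opers are finite and flat over the moduli of curves and had counted them by
degenerating the curve (\cite{M2} Chapter V, Corollary 3.7). Thus the number in
Proposition 4.2 below is due to him, also for non-ordinary curves. B.~Osserman \cite{O2} used
another degeneration and computed the $p$-curvature equations for $p\leq7$; in \cite{O1} he
deduced the degree of $V$ for general $X$. Y.~Wakabayashi \cite{W} counted dormant opers in
higher genus by lifting a Quot-scheme to characteristic $0$ and applying the
Vafa--Intriligator formula. For the degree of $V$ on a general curve of any genus, see
\cite{KW} and \cite{Z}. None of these results is used here. The paper \cite{LP} also has short
proofs, in any genus, of the stability of $F_*L$ and of the existence of base points. We neither
use nor revisit them.

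\bigskip

Some ingredients of our argument are borrowed. The material of section 2 is known
(\cite{LS}, \cite{M1} Chapter I, \cite{O2} section 2, \cite{JP}), and proofs are included for
completeness. The entry of the $p$-curvature that we use is Mochizuki's square Hasse invariant
\cite{M1}, and its third-order differential equation is classical (see \cite{D} and \cite{BS}
section 5). Leading terms have been used to study the locus of \emph{nilpotent} $p$-curvature
in \cite{D}, \cite{M1} and \cite{O2}. Section 5 replaces the argument with moduli stacks in
\cite{LP} section 4, and the obstruction class used there appears, for first-order
deformations, in \cite{O1}. To our knowledge, the reduction to three equations and the
weighted count are new.

\sect{\S 1 Notation and standard facts.}

We write $\omega$ for the canonical bundle of $X$ and $\iota$ for the hyperelliptic involution.
The canonical divisors are the divisors $Q+\iota Q$, and
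$H^0(\omega^2)=\mathrm{Sym}^2H^0(\omega)$ is a $3$-dimensional space on which $\iota$ acts
trivially. A subscript $A$ denotes base change to a $k$-algebra $A$, and connections on $X_A$
are $A$-linear. An \emph{Artin ring} means a finite-dimensional local $k$-algebra $(A,\mm)$.
For a bundle over an Artin ring, a subscript $0$ denotes reduction modulo $\mm$.
We rely on three general facts.

\bigskip

{\bf 1.1 Cartier descent} (\cite{K} section 5). The $p$-curvature of a connection $\nabla$ on
a bundle $G$ over $X_A$ is the $\cO$-linear map $\psi:G\ra G\otimes\omega^p$ given in a local
coordinate $x$ by $(\nabla_{d/dx})^p\otimes(dx)^p$. The functor
$E\mapsto(F^*E,\nabla^{\mathrm{can}})$ is an equivalence, compatible with determinants, from
bundles on $(X_1)_A$ to bundles on $X_A$ with a connection such that $\psi=0$.

\bigskip

{\bf 1.2 Stable bundles} (\cite{HL} chapter 4; for characteristic $p$ see also \cite{O1}
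section 4). The stable locus $\cM^s_{X_1}$ carries a universal bundle \'etale locally. For an
Artin ring $A$, the set $\cM^s_{X_1}(A)$ consists of the isomorphism classes of rank-$2$
bundles $E$ on $(X_1)_A$ with trivial determinant and with $E_0$ stable.

\bigskip

{\bf 1.3 Theta divisors} (\cite{NR}; for odd characteristic see \cite{O1} section 2 and
Appendix A). Let $G$ be a family of rank-$2$ bundles with trivial determinant on $X$,
parametrized by $S$, and let $L\in\Pic^1(X)$. Locally on $S$, the cohomology of $G\otimes L$ is
computed, compatibly with base change, by a square matrix. Its determinant defines a closed
subscheme $\Delta_L(G)\subset S$. The isomorphism $\cM_X\cong|2\Theta|=\PP^3$ sends a bundle
$G$ to the determinantal divisor $\{L\mid h^0(G\otimes L)>0\}\subset\Pic^1(X)$. Thus, for a
semistable family, $\Delta_L(G)$ is the pull-back of the plane $H_L\subset|2\Theta|$ of
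divisors passing through $L$. When $L$ ranges over a dense subset of $\Pic^1(X)$, the equations
of the planes $H_L$ span all linear forms, because no divisor contains that subset.

\sect{\S 2 Opers and Frobenius-destabilized bundles.}

For each of the $16$ theta characteristics $\gt$ we fix an identification $\gt^2=\omega$.
A \emph{$\gt$-oper} over $A$ consists of a rank-$2$ bundle $G$ on $X_A$, a connection $\nabla$
on $G$, a horizontal trivialization of $\det G$, and an embedding of $\gt_A$ as a subbundle
of $G$, such that
\begin{equation}\label{oper}
s\wedge\nabla s=s^2\qquad\text{for all local sections $s$ of $\gt_A$.}
\end{equation}
Isomorphisms are required to respect all these data. Note that $G/\gt_A=\gt_A^{-1}$. The oper is
\emph{dormant} if $\psi=0$.

Let $e$ be a local generator of $\gt$, let $\partial$ be the vector field dual to $e^2$, and put
$D=\nabla_\partial$. Condition \eqref{oper} says that $e\wedge De=1$, so $(e,De)$ is a frame of
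$G$. Differentiating gives $e\wedge D^2e=0$, that is,
\begin{equation}\label{pot}
D^2e=qe
\end{equation}
for some function $q$.

\begin{stm}{Lemma 2.1}
The functor of isomorphism classes of $\gt$-opers is represented by an affine space $\Op_\gt$
under $H^0(\omega^2)$, and translation by $\varphi$ adds $\varphi/e^4$ to $q$. Pull-back by
$\iota$ acts trivially on $\Op_\gt$.
\end{stm}

\begin{proof}
On an open set where $e$ is defined, every function $q$ defines an oper by \eqref{pot}. Two
opers there are isomorphic exactly when they have the same $q$, and the isomorphism is then
unique. So the isomorphism classes form a sheaf. Adding to $\nabla$ a section $\varphi$ of
$\omega_A^2=\underline{\mathrm{Hom}}(G/\gt_A,\gt_A)\otimes\omega$ adds $\varphi/e^4$ to $q$.
Hence this sheaf is a torsor under $\omega_A^2$. As $H^1(\omega^2)=0$, there is an oper
$(W,\nabla_W)$ over $k$, and the opers over $A$ are the $(W_A,\nabla_W+\varphi)$ with
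$\varphi\in H^0(\omega^2)\otimes A$.

Since $\deg\gt=1$, we have $\gt\otimes\iota^*\gt\cong\omega$, and so $\iota^*\gt\cong\gt$.
Scale this isomorphism so that its square is the natural isomorphism
$\iota^*\omega\cong\omega$. Then $\iota^*$ is an affine transformation of $\Op_\gt$. It is a
translation, since $\iota$ acts trivially on $H^0(\omega^2)$. Its square changes the embedding
of $\gt$ at most by a sign, which is undone by $-\mathrm{id}_G$. As $p\neq2$, a translation
whose square is the identity is trivial.
\end{proof}

Let $\cZ_\gt\subset\Op_\gt$ be the closed subscheme defined by $\psi=0$, and put
$\cZ=\coprod_\gt\cZ_\gt$.

\begin{stm}{Proposition 2.2}
\begin{enumerate}
\item[(a)] Cartier descent defines a morphism $f:\cZ\ra\cM^s_{X_1}$.
\item[(b)] Let $A$ be an Artin ring and $E$ a rank-$2$ bundle on $(X_1)_A$ with trivial
determinant and with $E_0$ semistable. If $F^*E$ has a line subbundle $N$ of positive degree,
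then $E$ is the descent of exactly one element of $\cZ(A)$.
\end{enumerate}
\end{stm}

\begin{proof}
(a) We have to check that the descent $E$ of a dormant $\gt$-oper over $k$ is stable. If
$M\subset E$ is a line subbundle of degree $\geq0$, the map $F^*M\ra\gt^{-1}$ vanishes. Then
$F^*M=\gt$, which is impossible since $p$ does not divide $\deg\gt=1$.

(b) The canonical connection gives a linear map $\sigma:N^2\ra\omega_A$,
$s^2\mapsto s\wedge\nabla s$. If its reduction were zero, $N_0$ would be preserved by $\nabla$
and would descend to a subsheaf of $E_0$ of positive degree. So the reduction is nonzero, and it
is an isomorphism because $\deg N_0^2\geq2=\deg\omega$. By Nakayama's lemma $\sigma$ is an
isomorphism. Squaring is \'etale on $\Pic(X)$, so $N\cong\gt_A$ for a theta characteristic
$\gt$. Now $\sigma$ is multiplication by a unit of $A$. Every unit of $A$ is a square, so after
rescaling $N\cong\gt_A$ we obtain \eqref{oper}.

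As for uniqueness, $\gt$ is determined as the maximal destabilizing subbundle of $F^*E_0$.
If two dormant $\gt$-opers have isomorphic descents, there is a horizontal isomorphism $g$
between the underlying bundles, which we may scale to have determinant $1$. Since
$H^0(\gt_A^{-2})=0$, it maps $\gt_A$ to $\gt_A$, by some scalar $\lambda\in A$. Condition
\eqref{oper} forces $\lambda^2=1$. Hence $\lambda=\pm1$, and $\lambda g$ is an isomorphism of
opers.
\end{proof}

\sect{\S 3 Three equations for dormant opers.}

Fix $\gt$, a point $P\in X$ with $\iota P\neq P$, and a local parameter $x$ at $P$. Over
$k[[x]]$ choose a generator $e$ of $\gt$ with $e^2=dx$. Then $\partial=d/dx$, which we also
denote by a prime, and an oper over $A$ has an expansion
$$q=a_0+a_1x+a_2x^2+\cdots\in A[[x]].$$
A divisor in $|\omega^2|$ is a sum of two canonical divisors, so it contains $P$ at most twice.
Expansion at $P$ therefore gives an isomorphism $H^0(\omega^2)\cong k[x]/(x^3)$. By Lemma 2.1,
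\begin{equation}\label{coord}
\Op_\gt=\mathrm{Spec}\,k[a_0,a_1,a_2],\quad\text{and every $a_i$ is affine-linear in
$a_0,a_1,a_2$.}
\end{equation}

The next lemma is a formal computation. Let $q\in A[[x]]$ be any series, and let $D$ be the
connection operator defined by \eqref{pot} on the free $A[[x]]$-module with basis $e,De$. Write
$$D^pe=u\,e+v\,De,\qquad v=c_0+c_1x+c_2x^2+\cdots.$$

\begin{stm}{Lemma 3.1}
\begin{enumerate}
\item[(a)] If $v=0$, then $D^p=0$.
\item[(b)] If $c_0=c_1=c_2=0$, then $x^p$ divides $v$.
\item[(c)] The series $v$ is the sum of $q^{(p-1)/2}$ and a universal integral linear
combination of products of derivatives $q^{(i_1)}\cdots q^{(i_m)}$ with
$\sum_\nu(i_\nu+2)=p-1$ and $\sum_\nu i_\nu>0$.
\end{enumerate}
\end{stm}

\begin{proof}
Since $\partial^p=0$, Leibniz's rule shows that $D^p$ is $A[[x]]$-linear. Applied to
$e\wedge De=1$, the same rule shows that $D^p$ has trace zero. We have
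\begin{equation}\label{second}
D^p(De)=D(D^pe)=(u'+qv)\,e+(u+v')\,De.
\end{equation}
So the trace condition reads $u=-v'/2$, and (a) follows.

Apply $D$ to \eqref{second}. The left side becomes $D^p(qe)=qu\,e+qv\,De$, and comparing the
coefficients of $e$ gives $qu=(u'+qv)'+q(u+v')$. With $u=-v'/2$ this becomes
\begin{equation}\label{ode}
v'''=4qv'+2q'v.
\end{equation}
Suppose that $x^n$ divides $v$, where $3\leq n\leq p-1$. The coefficient of $x^{n-3}$ in
\eqref{ode} gives $n(n-1)(n-2)c_n=0$, so $c_n=0$. This proves (b) by induction.

For (c), write $D^ne=u_ne+v_nDe$. Then $u_1=0$, $v_1=1$ and
$$u_{n+1}=u_n'+qv_n,\qquad v_{n+1}=u_n+v_n'.$$
Give $q^{(i)}$ the weight $i+2$. By induction $u_n$ and $v_n$ are universal polynomials in the
$q^{(i)}$, homogeneous of weights $n$ and $n-1$. The term of $v=v_p$ without derivatives is
found by taking $q$ constant, in which case $D^pe=q^{(p-1)/2}De$.
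\end{proof}

\begin{stm}{Proposition 3.2}
The subscheme $\cZ_\gt\subset\Op_\gt$ is defined by $c_0=c_1=c_2=0$.
\end{stm}

\begin{proof}
These equations clearly hold on $\cZ_\gt$. Conversely, take an oper over a $k$-algebra $A$ which
satisfies them. The composite
$$\gt_A\lra G\stackrel{\psi}{\lra}G\otimes\omega^p\lra\gt_A^{-1}\otimes\omega^p$$
is a section $b\in H^0(\omega^{p-1})\otimes A$, with expansion $v\,(dx)^{p-1}$ at $P$. By
Lemma 3.1 (b) it vanishes on the divisor $pP$. The oper is isomorphic to its pull-back by
$\iota$ (Lemma 2.1), so $b$ also vanishes on $p\,\iota P$. Hence
$$b\in H^0\big(\omega^{p-1}(-pP-p\,\iota P)\big)\otimes A=H^0(\omega^{-1})\otimes A=0.$$
Thus $v=0$, and by Lemma 3.1 (a) the expansion of $\psi$ at $P$ is zero. Since $\psi$ lies in
$H^0(\underline{\mathrm{End}}(W)\otimes\omega^p)\otimes A$, it is determined by this expansion.
So $\psi=0$.
\end{proof}

\sect{\S 4 The weighted B\'ezout count.}

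Give $a_i$ the weight $i+2$. The coefficient of $x^j$ in $q^{(i)}$ is an integral multiple of
$a_{i+j}$. So by Lemma 3.1 (c), $c_j$ is a universal polynomial in $a_0,a_1,a_2,a_3,\ldots$,
homogeneous of weight $p-1+j$. Let $h_j\in k[a_0,a_1,a_2]$ be obtained from it by setting
$a_i=0$ for all $i\geq3$.

On $\Op_\gt$, according to \eqref{coord}, each $a_i$ with $i\geq3$ is a polynomial in
$a_0,a_1,a_2$ whose terms have weight at most $4$. This is less than $i+2$. Therefore, in
$k[a_0,a_1,a_2]$,
\begin{equation}\label{lead}
c_j=h_j+(\text{terms of weight}<p-1+j).
\end{equation}

\begin{stm}{Lemma 4.1}
The only common zero of $h_0,h_1,h_2$ in $k^3$ is the origin.
\end{stm}

\begin{proof}
The values of $h_0,h_1,h_2$ at a point of $k^3$ are the first three coefficients of the series
$v$ attached to $q=a_0+a_1x+a_2x^2$. Suppose that $q\neq0$, and let $d\leq2$ be its degree. Each
of the products in Lemma 3.1 (c) is zero or has degree at most $md-\sum i_\nu<d(p-1)/2$. So
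$v$ has the same leading term as $q^{(p-1)/2}$. It is thus a nonzero polynomial of degree at most
$p-1$, and is not divisible by $x^p$. By Lemma 3.1 (b), its first three coefficients cannot all
vanish.
\end{proof}

\begin{stm}{Proposition 4.2}
The scheme $\cZ_\gt$ is a $0$-dimensional complete intersection in $\Af^3$, of length
$\frac1{24}(p-1)p(p+1)$.
\end{stm}

\begin{proof}
Substitute $a_0=t_0^2$, $a_1=t_1^3$, $a_2=t_2^4$. By \eqref{lead} and Lemma 4.1, the equations
$c_0,c_1,c_2$ become polynomials in $t_0,t_1,t_2$ of degrees $p-1,p,p+1$ whose leading forms
have no common zero other than the origin. The corresponding surfaces in $\PP^3$ have no common
point on the plane at infinity. Their intersection is therefore finite, and B\'ezout's theorem
gives
$$\dim_k k[t_0,t_1,t_2]/(c_0,c_1,c_2)=(p-1)p(p+1).$$
The ring $k[t_0,t_1,t_2]$ is free of rank $2\cdot3\cdot4=24$ over $k[a_0,a_1,a_2]$, in any
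characteristic. So the left side equals $24\cdot\dim_kk[a_0,a_1,a_2]/(c_0,c_1,c_2)$, and we
conclude by Proposition 3.2.
\end{proof}

\sect{\S 5 The scheme structure of the base locus.}

By Propositions 2.2 and 4.2, the semistable bundles with trivial determinant whose Frobenius
pull-back is not semistable form the finite set $f(\cZ(k))\subset\cM^s_{X_1}$. Outside this set
$V$ is a morphism, so the set contains the support of $\cB$.

In this section $A$ is an Artin ring and $E\in\cM^s_{X_1}(A)$ is a bundle with
$E_0\in f(\cZ_\gt(k))$. We put $G=F^*E$, so that there is an exact sequence
$$0\lra\gt\lra G_0\lra\gt^{-1}\lra0.$$
For $L\in\Pic^1(X)$ with $L\neq\gt$, we have $h^0(\gt\otimes L)=1$ and
$h^0(\gt^{-1}\otimes L)=0$. Hence $H^0(G_0\otimes L)$ is spanned by a nonzero section $s_L$ of
$\gt\otimes L$.

\begin{stm}{Proposition 5.1}
The following conditions are equivalent.
\begin{enumerate}
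\item[(i)] $E\in\cB(A)$.
\item[(ii)] For every $L\neq\gt$, the section $s_L$ lifts to a section of $G\otimes L$.
\item[(iii)] The subbundle $\gt\subset G_0$ lifts to a line subbundle of $G$.
\item[(iv)] $E\in f(\cZ_\gt(A))$.
\end{enumerate}
\end{stm}

\begin{proof}
(i) $\Leftrightarrow$ (ii). Let $S$ be an \'etale neighbourhood of $E_0$ carrying a universal
bundle $\cE$. The $A$-point $E$ lifts to $S$. By 1.3, the member $V^*H_L$ of the linear system
defining $V$ pulls back to $\Delta_L(F^*\cE)$ away from finitely many points of $S$. Both
subschemes are locally defined by one equation and $S$ is a smooth threefold, so they coincide
everywhere. The planes $H_L$ with $L\neq\gt$ span the system of all planes. Hence (i) holds if and
only if, for every $L\neq\gt$, the equation of $\Delta_L(G)$ is zero in $A$.

Since $h^0(G_0\otimes L)=1$, row and column operations reduce the matrix computing the cohomology
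of $G\otimes L$ to an identity block and a single entry $\delta_L\in\mm$. This entry is an
equation of $\Delta_L(G)$, and the map $H^0(G\otimes L)\ra H^0(G_0\otimes L)$ is identified with
$\ker(\delta_L:A\ra A)\ra k$. The latter is surjective exactly when $\delta_L=0$.

\medskip

(ii) $\Rightarrow$ (iii). We use induction on the length of $A$, the case $A=k$ being trivial.
Choose $0\neq\epsilon\in\mm$ with $\epsilon\mm=0$, and let a bar denote reduction modulo
$\epsilon$. By induction $\gt$ lifts to a line subbundle $\bar N\subset\bar G$. On the members
$U_i$ of a suitable affine cover of $X$, lift $\bar N$ to line subbundles $N_i\subset G|_{U_i}$.
On $U_i\cap U_j$ the map $N_j\ra G/N_i$ vanishes modulo $\epsilon$. It therefore equals
$\epsilon\gamma_{ij}$, where $\gamma_{ij}$ is a section of
$\underline{\mathrm{Hom}}(\gt,\gt^{-1})=\omega^{-1}$. The local lifts of $\bar N$ form a torsor
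under $\omega^{-1}$ with cocycle $(\gamma_{ij})$, so it suffices to show that the class
$$\gamma=[\gamma_{ij}]\in H^1(\omega^{-1})=H^0(\omega^2)^*$$
is zero.

Let $Q\in X$ with $\iota Q\neq Q$, and take $L=\gt^{-1}(2Q)$. Then $L\neq\gt$, and $s_L$ has
divisor $2Q$. Let $s\in H^0(G\otimes L)$ lift $s_L$. The bundle $(\bar G/\bar N)\otimes L$ has no
nonzero section, because its reduction $\gt^{-1}\otimes L$ has none. So the image of $s$ in
$(G/N_i)\otimes L$ has the form $\epsilon r_i$, with $r_i$ a section of $\gt^{-1}\otimes L$ over
$U_i$. Over $U_j$ we can thus write $s$ as a section of $N_j\otimes L$ plus $\epsilon$ times a
lift of $r_j$. Projecting to $(G/N_i)\otimes L$ gives
$$r_i=\gamma_{ij}s_L+r_j.$$
Hence $\gamma$ maps to zero in $H^1(\gt^{-1}\otimes L)=H^1(\omega^{-1}(2Q))$. By Serre duality,
$\gamma$ vanishes on $H^0(\omega^2(-2Q))$. This space contains $\eta_Q^2$, where $\eta_Q$ is a
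$1$-form with divisor $Q+\iota Q$. Since $p\neq2$, the squares of any three pairwise
non-proportional $1$-forms span $\mathrm{Sym}^2H^0(\omega)=H^0(\omega^2)$. Letting $Q$ vary, we
get $\gamma=0$.

\medskip

(iii) $\Rightarrow$ (iv). This is Proposition 2.2 (b).

\medskip

(iv) $\Rightarrow$ (ii). The bundle $G$ contains $\gt_A$, and $s_L$ extends to a section of
$\gt_A\otimes L$.
\end{proof}

\sect{\S 6 Proof of the Theorem and the Corollary.}

By Propositions 5.1 and 2.2 (b), the morphism $f$ induces a bijection $\cZ(A)\ra\cB(A)$ for
every Artin ring $A$. Both schemes are finite over $k$, so $f$ is an isomorphism
$$\coprod_\gt\cZ_\gt\ \stackrel{\sim}{\lra}\ \cB.$$
There are $16$ theta characteristics, and the Theorem follows from Proposition 4.2. \qed

\bigskip

The Corollary follows by the usual argument (compare \cite{O1} Proposition 2.2). At each of its
finitely many points, the ideal of $\cB$ in $\PP^3$ can be generated by three elements. By
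Nakayama's lemma it is generated there by three general linear combinations of the four forms
defining $V$. These combinations therefore cut out the disjoint union of $\cB$ and the fibre of
$V|_{\PP^3\setminus\cB}$ over a general point of $\PP^3$. That fibre is finite or empty, and by
B\'ezout's theorem its length is
$$p^3-\frac23p(p^2-1)=\frac13p(p^2+2).$$
This number is positive, so $V$ is dominant and has the stated degree. \qed

\sect{\S 7 Questions and Remarks.}

\begin{enumerate}
\item For $p=3$ we have $v=q$. The equations are $a_0=a_1=a_2=0$, so $\cB$ is reduced and has
$16$ points, as was found in \cite{LaP}. For $p=5$ we have $v=q^2+3q''$, and the equations are
$$a_0^2+a_2=0,\qquad 2a_0a_1+3a_3=0,\qquad a_1^2+2a_0a_2+a_4=0.$$
The curve enters only through the affine-linear functions $a_3$ and $a_4$. The length is
$4\cdot5\cdot6/24=5$, in agreement with \cite{O2} Theorem 1.2.

\bigskip

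\item Mochizuki \cite{M2} proved in addition that $\cZ_\gt$ is reduced for general $X$. This is
not part of the Theorem and is not proved here. Can it be read off from the Jacobian determinant
of $c_0,c_1,c_2$?

\bigskip

\item The argument is specific to genus $2$. In genus $3$ the formula of \cite{W} gives
$\frac1{1440}p^2(p^2-1)(p^2+11)$ dormant opers. Because of the factor $p^2+11$, one should not
expect a complete intersection with fixed weights and degrees linear in $p$.
\end{enumerate}

\end{document}
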